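# Which limits commute with which colimits in sets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when limits of shape $I$ commute with colimits of shape $J$ in $\mathbf{Set}$, provided that one of the two shapes is finite. Outside the classical cases, $J$ must be confluent in the sense of Paré, and the answer is governed by finite simple groups attached to the two shapes. This yields the complete list of classes of colimits defined by commutation with finite limits, a problem posed by Bjerrum, Johnstone, Leinster and Sawin. With no finiteness assumption, we classify the sound doctrines of Adámek, Borceux, Lack and Rosický: up to equivalence, there are none besides the known ones. Finally, we show that the commutation of $\omega_2^{\mathrm{op}}$-limits with $\omega$-colimits is equiconsistent with a weakly compact cardinal.

## 1. Introduction

For small categories $I$ and $J$, write $I\perp J$ if the canonical map
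$$\operatorname{colim}_J\lim_I X\longrightarrow\lim_I\operatorname{colim}_J X$$
is bijective for every $X\colon I\times J\to\mathbf{Set}$. For a class $\mathcal I$ of small categories, put
$$\mathcal I^r=\{J: I\perp J\text{ for all }I\in\mathcal I\}.$$
The classes $\mathcal I^r$ are the *closed classes* of colimits.

Connected, sifted and filtered categories are nonempty. A group is regarded as a one-object category, and a *section* of a group is a quotient of a subgroup. Groups of prime order count as simple. A category is *conical* if there is a cone over its identity functor; limits over such a category are preserved by all functors. A category is *confluent* if any two arrows with the same source can be completed to a commutative square.

### Previous results

Commutation with finite limits defines seven *classical* closed classes [BJLS, §1]:

> all categories; connected; sifted; sifted or empty; filtered; filtered or empty; pseudo-filtered (disjoint unions of filtered categories).

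Foltz [F] studied the general problem. He showed that if $I\perp J$ and $I$ is connected but not conical, then $J$ is confluent (see [BJLS, Lemma 2.2]). Paré [P] proved that the confluent colimits are exactly those commuting with inverse images. Bergman [B] described the limits commuting with all directed colimits.

Bjerrum, Johnstone, Leinster and Sawin settled the case of two groups: $G\perp H$ if and only if no nontrivial quotient of $G$ is a section of $H$ [BJLS, Lemma 3.2]. So there are infinitely many non-classical classes. They asked for a classification of the closed classes whose corresponding class of limits "is generated by its finite members". They showed that this is at least as hard as classifying the finite simple groups, and suspected that it "would be very hard to obtain".

### New results

A *sieve* in $I$ is a full subcategory that contains the source of every arrow whose target it contains. Call $I$ *irreducible* if it is nonempty and any two objects receive arrows from a common object. Equivalently, $I$ is nonempty and any two nonempty sieves meet. Every nonempty sieve is then irreducible, and so connected. We use two invariants, both sets of isomorphism classes of groups.

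* For irreducible $I$, let $Q(I)$ consist of those groups, either finite simple or $\mathbb Z$, that are quotients of the fundamental group $\pi_1(S)$ of some nonempty sieve $S\subseteq I$.
* For any $J$, let $\Sigma(J)$ consist of the finite simple groups that act freely, by natural automorphisms, on some functor $J\to\mathbf{Set}$ whose colimit is a point. Proposition 4.2 describes this set in terms of the arrows of $J$.

**Theorem A.** *Let $I$ be nonempty and $J$ connected, and suppose that at least one of them is finite. Then $I\perp J$ if and only if one of the following holds:*

1. *$J$ is filtered;*
2. *$I$ is conical;*
3. *$J$ is sifted and $I$ is a finite disjoint union of conical categories;*
4. *$J$ is confluent, $I$ is irreducible, $\mathbb Z\notin Q(I)$, and $Q(I)\cap\Sigma(J)=\emptyset$.*

Lemma 2.2(a) disposes of empty $I$ and of non-connected $J$.

Call a set $\mathfrak S$ of finite simple groups *section-closed* if it contains all simple sections of its members. Put
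$$\mathcal C(\mathfrak S)=\{J: J\text{ is confluent and }\Sigma(J)\subseteq\mathfrak S\},$$
and let $\mathcal C_0(\mathfrak S)$ be the class of its connected members.

**Theorem B.** *The classes $\mathcal I^r$, for $\mathcal I$ a class of finite categories, are exactly the seven classical classes and the classes $\mathcal C(\mathfrak S)$ and $\mathcal C_0(\mathfrak S)$ with $\mathfrak S$ section-closed. There are no repetitions in this list.*

Thus the finite simple groups are the only difficulty in the problem just described. The proof does not use their classification. In [BJLS] the problem is also phrased in terms of closed classes containing all filtered categories. The two phrasings are not equivalent (Remark 6.2), and we do not classify that larger family.

A *doctrine* is a set $\mathbb D$ of small categories. It is *sound* [ABLR] if $J\in\mathbb D^r$ whenever every diagram $I^{\mathrm{op}}\to J$ with $I\in\mathbb D$ has a connected category of cocones. It is *weakly sound* if $J\in\mathbb D^r$ whenever all these diagrams have colimits; see [T]. Sound doctrines are weakly sound. They are the parameters of the general theory of $\mathbb D$-accessible and locally $\mathbb D$-presentable categories, notions which depend only on $\mathbb D^r$. Lists of examples appear in [ABLR, T], but I know of no previous classification.

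**Theorem C.** *If $\mathbb D$ is weakly sound, in particular if it is sound, then $\mathbb D^r$ is one of the classes in the left column below, where $\kappa$ is an infinite regular cardinal.*

| $\mathbb D^r$ | Familiar sound doctrine defining it |
|---|---|
| all categories | no limits |
| connected | the terminal object |
| sifted | finite products |
| sifted or empty | nonempty finite products |
| $\kappa$-filtered | $\kappa$-small limits |
| $\kappa$-filtered or empty | nonempty $\kappa$-small limits |
| disjoint unions of $\kappa$-filtered categories | connected $\kappa$-small limits |

When both shapes are infinite, commutation depends on set theory even for ordinals.

**Theorem D.** *The statement $\omega_2^{\mathrm{op}}\perp\omega$ is false in the constructible universe $L$. Over ZFC it is equiconsistent with the existence of a weakly compact cardinal.*

Theorem D rests on known results about subadditive colourings; our contribution there is the translation.

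## 2. Connected functors

A *$J$-set* is a functor $X\colon J\to\mathbf{Set}$. We write $ux$ for $X(u)(x)$. The colimit of $X$ is its set $\pi_0X$ of connected components, and $X$ is *connected* if $\pi_0X$ is a point. Representable $J$-sets are connected. The terminal $J$-set $1$ is connected exactly when $J$ is.

The following elementary test is used throughout, often without mention.

**Lemma 2.1.** *$I\perp J$ if and only if every $I$-diagram of connected $J$-sets has a connected limit.*

*Proof.* Let $X\colon I\to\mathbf{Set}^J$. An element $c\in\lim_i\pi_0X_i$ selects a subdiagram $X^c$ of connected components, and $\lim X=\coprod_c\lim X^c$. So the fibre of $\pi_0\lim X\to\lim\pi_0X$ over $c$ is $\pi_0\lim X^c$. ∎

**Lemma 2.2.**

(a) *$\emptyset\perp J$ if and only if $J$ is connected, and $I\perp\emptyset$ if and only if $I$ is nonempty. If $J$ has at least two components, then $I\perp J$ if and only if $I$ is connected and $I\perp J'$ for every component $J'$ of $J$.*

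(b) *If $J$ is connected and $I\perp J$, then $S\perp J$ for every sieve $S\subseteq I$.*

(c) *If $J$ is connected, then $I\perp J$ if and only if $J$-colimits commute with limits over each component of $I$ and with products indexed by the set of components.*

*Proof.* (a) The first two assertions are immediate. A connected $J$-set is supported on one component of $J$. If $I$ is connected, all terms of an $I$-diagram of connected $J$-sets are supported on the same component. If both categories have at least two components, use connected $J$-sets with disjoint supports on different components of $I$. The limit is then empty.

(b) Extend a diagram on $S$ by the value $1$ outside $S$. This does not change its limit.

(c) A limit over $I$ is the product of the limits over its components, which gives sufficiency. For necessity, use (b) and diagrams that are constant on components. ∎

Recall that $J$ is sifted if and only if it is connected and its colimits commute with binary products. Part (a) of the next lemma is the idea behind Paré's theorem.

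**Lemma 2.3.** *Let $J$ be confluent.*

(a) *Any finitely many nonempty subfunctors of a connected $J$-set have nonempty intersection. Every nonempty subfunctor of a connected $J$-set is connected.*

(b) *Suppose that $J$ is connected and not filtered. Then there are maps $a,b\colon B\to A$ of connected $J$-sets that agree on no element, and $J$ is not sifted.*

*Proof.* (a) By confluence, the relation "$ux=vy$ for some arrows $u,v$" is transitive. It is therefore the relation of lying in the same component. Both assertions follow.

(b) By (a) applied to $1$, any two objects of $J$ map to a common object. So some pair $f,g\colon j\to k$ is coequalized by no arrow. Let $a,b\colon J(k,-)\to J(j,-)$ be the induced maps. The image of $(a,b)$ and the diagonal are disjoint nonempty subfunctors of $A\times A$. By (a), $A\times A$ is not connected. ∎

The first part of the next lemma is known [F, AKV]. We include a proof.

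**Lemma 2.4.** *Let $J$ be connected and $I\perp J$.*

(a) *If $I$ is not a finite disjoint union of conical categories, then $J$ is confluent.*

(b) *If $I$ has two disjoint nonempty sieves, then $J$ is sifted.*

*Proof.* (a) Suppose that $J$ is not confluent. Then some representable $P=J(j,-)$ has disjoint nonempty subfunctors $A$ and $B$. By Lemma 2.2 we may assume that $I$ is either connected and not conical, or discrete and countably infinite.

In the first case put $U=\coprod_iI(i,-)$. Each $U(i)$ is nonempty. But $\lim U=\emptyset$, since an element of the limit would lie in one summand and be a cone over the identity. Let $X_i$ consist of $U(i)$ copies of $P$ glued along $A\cup B$. These form a diagram of connected $J$-sets over $P$. As $I$ is connected, each element of $\lim X$ lies over a single element of $P$. The fibre is a point over $A\cup B$ and is $\lim U=\emptyset$ elsewhere. So $\lim X=A\sqcup B$ is disconnected, a contradiction.

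In the second case take copies $P_0,P_1,\dots$ of $P$. Glue $P_n$ to $P_{n+1}$ along $A$ for even $n$ and along $B$ for odd $n$. The resulting $J$-set $X$ is connected, and each element lies in one copy or in two consecutive copies. Put $h(x)=\min\{n:x\in P_n\}$. Then $|h(ux)-h(x)|\le1$ for every arrow $u$. Hence boundedness of $h$ on a sequence depends only on the component of that sequence in $X^{\mathbb N}$. But $h$ is bounded on constant sequences and unbounded on $(1_j\in P_n)_n$. So $X^{\mathbb N}$ is disconnected, a contradiction.

(b) The union of the two sieves is a disconnected sieve. By Lemma 2.2(b,c), $J$-colimits commute with binary products. ∎

## 3. Thin functors and fundamental groups

Call a functor *thin* if it identifies any two parallel arrows. The goal of this section is to extract a quotient of a fundamental group from a functor that is not thin.

For connected $S$, a functor from $S$ to a group $G$ induces a homomorphism $\pi_1(S)\to G$. Every homomorphism arises in this way.

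**Lemma 3.1.** *Let $S$ be irreducible and $X\colon S\to\mathcal A$ thin. Suppose that $X$ inverts every arrow with target $s$. Then $X$ has a limit cone $p_i\colon X_s\to X_i$ with $p_s=1$.*

*In particular, a thin functor from $S$ to a group is isomorphic to the trivial functor, and so is trivial on $\pi_1(S)$.*

*Proof.* Choose arrows $a\colon l\to s$ and $b\colon l\to i$, and put $p_i=X(b)X(a)^{-1}$. For another choice $(l',a',b')$, take $c\colon l''\to l$ and $c'\colon l''\to l'$. Thinness gives
$$X(b)X(a)^{-1}=X(bc)X(ac)^{-1}=X(b'c')X(a'c')^{-1}=X(b')X(a')^{-1}.$$
So $p_i$ is independent of choices. It follows that $p$ is a cone with $p_s=1$. Every cone $q$ satisfies $q_i=p_iq_s$, so $p$ is a limit cone. If $\mathcal A$ is a group, then $p$ is a natural isomorphism. ∎

**Lemma 3.2.** *Let $\mathcal A$ be a category in which every arrow is an epimorphism. Let $S$ be irreducible, and let $T\subset S$ be a sieve whose complementary full subcategory $K$ is connected. Suppose that $X\colon S\to\mathcal A$ is thin on $T$, is not thin on $S$, and inverts all arrows of $K$.*

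*Fix $k\in K$, and let $H$ be the image of $\pi_1(K,k)$ in $\operatorname{Aut}(X_k)$. If $H\ne1$, then $\pi_1(S)$ surjects onto $H$. If $H=1$, then $\pi_1(S)$ surjects onto $\mathbb Z$.*

*Proof.* Put $B=X_k$. Choose a zigzag in $K$ from each object of $K$ to $k$, and transport $X$ along the resulting isomorphisms. We may then assume that $X$ sends every object of $K$ to $B$ and every arrow of $K$ into $H$.

If $T$ is empty, then $S=K$, and $H\neq1$ because $X$ is not thin. So assume that $T$ is nonempty, and set
$$E=\operatorname*{colim}_{t\in T^{\mathrm{op}}}\mathcal A(X_t,B).$$
Since $T$ is irreducible and $X$ is thin on it, this is a colimit over a directed preorder. The transition maps are injective, because all arrows of $\mathcal A$ are epimorphisms. Hence each $\mathcal A(X_t,B)\to E$ is injective. The group $H$ acts on $E$ by postcomposition. The action is free, since $h\alpha=\alpha$ with $\alpha$ epic forces $h=1$.

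There are no arrows from $K$ to $T$. An arrow $u$ from $T$ to $K$ determines the class $[u]\in E$ of $X(u)$. For composable arrows $w$ in $T$ and $v$ in $K$,
$$[vuw]=X(v)[u].\tag{1}$$

Suppose that $H\ne1$. By freeness there is an $H$-equivariant map $e\colon E\to H$. Define $F\colon S\to H$ on the three kinds of arrows by
$$F(w)=1,\qquad F(u)=e[u],\qquad F(v)=X(v).$$
By (1) this is a functor. It already maps $\pi_1(K,k)$ onto $H$.

Suppose that $H=1$. Then $X$ is thin on both $T$ and $K$. So there are parallel arrows $f,g$ from $T$ to $K$ with $X(f)\ne X(g)$, and hence $[f]\ne[g]$. Define $F\colon S\to\mathbb Z$ to be $1$ on the arrows $u$ from $T$ to $K$ with $[u]=[f]$, and $0$ on all other arrows. By (1) this is a functor. It sends the loop $g^{-1}f$ to $1$. ∎

## 4. The groups attached to a colimit shape

**Lemma 4.1.**

(a) *If a finite group $H$ acts freely on a connected $J$-set, then all its simple sections lie in $\Sigma(J)$. In particular, $\Sigma(J)$ is section-closed.*

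(b) *For a group $G$, the set $\Sigma(G)$ consists of the finite simple sections of $G$.*

(c) *If $J$ is filtered, then $\Sigma(J)=\emptyset$.*

*Proof.* (a) If $H$ acts freely on a connected $X$ and $N\trianglelefteq H'\le H$, then $H'/N$ acts freely on the connected $J$-set $X/N$.

(b) The connected $G$-sets are the coset spaces $G/M$. The automorphism group of $G/M$ is $N_G(M)/M$, and it acts freely.

(c) Finite limits commute with filtered colimits. So a finite group acting on a connected $J$-set has a fixed element. ∎

**Proposition 4.2.** *Let $J$ be confluent. A finite group $G$ acts freely on a connected $J$-set if and only if there are parallel arrows $u_g\colon j\to k$, for $g\in G$, with the following property. For every object $l$ there is a colouring $c\colon J(j,l)\to G$ such that*
$$c(wu_g)=g\,c(wu_1)\qquad\text{for all }g\in G\text{ and }w\colon k\to l.$$

*Proof.* Let $G$ act freely on a connected $X$, and choose $x\in X(j)$. By Lemma 2.3(a), the subfunctors generated by the elements $g^{-1}x$ have a common element $z\in X(k)$. This gives arrows $u_g$ with $u_gx=gz$. Choose an equivariant map $e\colon X(l)\to G$ and put $c(f)=e(fx)$.

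Conversely, let $X$ be the quotient of $G\times J(j,-)$ by the relations $(h,wu_g)\sim(hg,wu_1)$. Any two of the copies of $J(j,-)$ meet in $X$, so $X$ is connected. The group $G$ acts by left multiplication. The formula $(h,f)\mapsto h\,c(f)$ defines an equivariant map $X(l)\to G$, so the action is free. ∎

**Example 4.3.** Let $\mathrm{Lin}$ be the category of finite ordinals and strictly increasing maps. It is connected, and it is confluent because linear orders can be amalgamated. It is not filtered, since all its arrows are monic and it has distinct parallel arrows.

By Ramsey's theorem, for large $l$ every colouring $\mathrm{Lin}(j,l)\to G$ is constant on $w\circ\mathrm{Lin}(j,k)$ for some $w\colon k\to l$. Hence $\Sigma(\mathrm{Lin})=\emptyset$.

Now let $J$ be confluent. For parallel maps of connected $J$-sets, write $f\approx g$ if they agree on some element. The quotient category below is an elementary substitute for the category of atoms of the associated atomic topos.

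**Lemma 4.4.** *The relation $\approx$ is a congruence on the category of connected $J$-sets. In the quotient category $\mathcal A_J$, every arrow is an epimorphism. Every finite subgroup $H\le\operatorname{Aut}_{\mathcal A_J}(B)$ acts freely on a connected $J$-set.*

*Proof.* Transitivity holds because two nonempty equalizers meet, by Lemma 2.3(a). Compatibility with postcomposition is clear. If $f\approx g$, the image of any map $h$ from a connected $J$-set meets their equalizer, so $fh\approx gh$. Conversely, $fh\approx gh$ plainly implies $f\approx g$, so $h$ is epic in $\mathcal A_J$.

Choose representatives $r_h\colon B\to B$ of the elements $h\in H$, with $r_1=1$. The subfunctor
$$U=\{y\in B: r_gr_hy=r_{gh}y\text{ for all }g,h\in H\}$$
is a finite intersection of nonempty subfunctors, so it is connected. It is stable under each $r_k$, since for $y\in U$,
$$r_gr_h(r_ky)=r_gr_{hk}y=r_{ghk}y=r_{gh}(r_ky).$$
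Thus $H$ acts on $U$. If $r_hy=y$ for some $y$, then $r_h\approx1$, so $h=1$. ∎

Suppose next that $J$ is finite. Call a $J$-set *minimal* if it is nonempty and has no proper nonempty subfunctor. A minimal $J$-set is generated by any one element. It is therefore connected, and its *size* (its total number of elements) is at most the number of arrows of $J$. Every nonempty $J$-set contains a minimal one. Maps between minimal $J$-sets are surjective, and two such maps that agree somewhere are equal.

**Lemma 4.5.** *Let $J$ be finite, connected and confluent.*

(a) *If every $I$-diagram of minimal $J$-sets has a connected limit, then $I\perp J$.*

(b) *If $J$ is not filtered, then $\Sigma(J)$ contains a group of prime order.*

*Proof.* By Lemma 2.3(a), each connected $X$ has a least nonempty subfunctor $X^\circ$. Let $f\colon X\to Y$ be a map of connected $J$-sets. Then $f(X^\circ)\supseteq Y^\circ$. So $f^{-1}(Y^\circ)$ is nonempty and contains $X^\circ$. Thus $f(X^\circ)=Y^\circ$.

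(a) For each $j$ choose an arrow $e_j\in J(j,-)^\circ$. By the preceding paragraph and the Yoneda lemma, $e_jx\in X^\circ$ for every connected $X$ and every $x\in X(j)$. For a diagram $(X_i)$ of connected $J$-sets, every element of $\lim X_i$ is therefore carried into $\lim X_i^\circ$ by some $e_j$. The latter limit is connected, so the former is too.

(b) Restricting the maps of Lemma 2.3(b) gives two distinct maps between minimal $J$-sets. Among all such pairs $a\ne b\colon M\to A$, choose one with $M$ of largest size.

The $J$-set $\{(x,y)\in M\times M:ax=by\}$ is nonempty because $b$ is surjective. Let $N$ be a minimal subfunctor of it, with projections $p,q\colon N\to M$. These are surjective, so $ap\ne bp$. By the choice of $M$, both $p$ and $q$ are bijective. The automorphism $\sigma=qp^{-1}$ satisfies $a=b\sigma$, so $\sigma\ne1$.

Thus $\operatorname{Aut}(M)$ is a nontrivial finite group. It acts freely on $M$ by minimality, and it has a subgroup of prime order. ∎

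## 5. Proof of Theorem A

### Necessity

Suppose that $I\perp J$ and that $J$ is not filtered. If $I$ is a finite disjoint union of conical categories, then (2) or (3) holds, by Lemma 2.4(b). Otherwise $J$ is confluent, by Lemma 2.4(a). It is then not sifted, by Lemma 2.3(b), so $I$ is irreducible, by Lemma 2.4(b). Recall that $S\perp J$ for every sieve $S\subseteq I$.

*The sets $Q(I)$ and $\Sigma(J)$ are disjoint.* Suppose that $G$ lies in both. Choose a nonempty sieve $S$, a functor $S\to G$ that is surjective on $\pi_1$, and a free action of $G$ on a connected $J$-set $A$. The composite $S\to G\to\mathbf{Set}^J$ is a diagram of connected $J$-sets. An element of its limit would give a $G$-fixed element of $A$. So the limit is empty, a contradiction.

*We have $\mathbb Z\notin Q(I)$.* Suppose otherwise. Then $Q(I)$ contains all groups of prime order. If $J$ is finite, this contradicts Lemma 4.5(b) and the preceding paragraph.

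So let $I$ be finite. By Lemma 3.1 there are a sieve $S$ and a functor $d\colon S\to\mathbb Z$ that is not thin. Take $S$ minimal with this property, and choose $f,g\colon s\to k$ with $d(f)\ne d(g)$. By minimality, every object of $S$ maps to $k$. Let $K$ be the full subcategory of objects of $S$ that receive an arrow from $k$. Its complement $T$ is a proper sieve, so $d$ is thin on $T$.

Since $\mathbb Z$ has no nontrivial finite submonoid, $d$ vanishes on endomorphisms. Any two objects of $K$ have arrows in both directions, so $d$ is thin on $K$. In particular $s\in T$. Both $T$ and $K$ are irreducible. By Lemma 3.1 we may replace $d$ by an isomorphic functor that vanishes on $T$ and on $K$. We still have $d(f)\neq d(g)$.

Take $a,b\colon B\to A$ as in Lemma 2.3(b). Define a diagram on $S$ to be constant at $B$ on $T$ and constant at $A$ on $K$. Send an arrow $u$ from $T$ to $K$ to $a$ if $d(u)=d(f)$, and to $b$ otherwise. This is functorial, since $d(u)$ is unchanged by composition with arrows of $T$ or $K$. It sends $f,g$ to $a,b$, so its limit is empty. This contradiction proves (4).

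### Sufficiency

Condition (1) suffices when $I$ is finite, by the classical theorem. If $J$ is finite and filtered, its identity functor has a cocone, so $J$-colimits are preserved by all functors. Condition (2) suffices for the dual reason, and (3) suffices by Lemma 2.2(c). Condition (4) suffices by the following proposition.

**Proposition 5.1.** *Let $I$ be irreducible, let $J$ be connected and confluent, and let one of them be finite. Suppose that $I\not\perp J$ and $\mathbb Z\notin Q(I)$. Then some group $G$ lies in $Q(I)\cap\Sigma(J)$. If $I$ is finite, $G$ can be chosen of order at most the number of arrows of $I$.*

*Proof.* Choose a diagram $X$ of connected $J$-sets whose limit is not connected. Let $\bar X\colon I\to\mathcal A_J$ be the induced functor. We first arrange the following.

(i) $\bar X$ is not thin.

(ii) There is a finite chain of sieves $\emptyset=S_0\subset\dots\subset S_n=I$ such that $\bar X$ inverts all arrows in each layer $S_r\setminus S_{r-1}$.

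(iii) For each component $K$ of a layer and each $k\in K$, the image of $\pi_1(K,k)$ in $\operatorname{Aut}(\bar X_k)$ is finite. If $I$ is finite, its order is at most the number of arrows of $I$.

*Suppose that $I$ is finite.* Then some object $i_0$ maps to every object. The limit of $X$ is the subfunctor of $X_{i_0}$ on which $X(f)$ and $X(g)$ agree for all parallel pairs $f,g$ with source $i_0$. If $\bar X$ were thin, this would be a finite intersection of nonempty subfunctors, and so connected. This proves (i).

Choose the chain so that its layers are the strongly connected components of $I$. An endomorphism $e$ in $I$ satisfies $e^{m+t}=e^t$ for some $m\ge1$ and $t\geq 0$. All arrows of $\mathcal A_J$ are epic, so $\bar X(e)^m=1$.

Given $f\colon k\to k'$ in a layer, choose $f'\colon k'\to k$. Both $\bar X(f'f)$ and $\bar X(ff')$ have finite order. Hence $\bar X(f)$ is invertible, with inverse $\bar X((f'f)^{m-1}f')$ for a suitable $m$. This proves (ii). It also shows that each zigzag in a layer has the same image as an arrow. So the group in (iii) is the image of $\operatorname{End}_I(k)$, which proves (iii).

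*Suppose instead that $I$ is infinite, so that $J$ is finite.* By Lemma 4.5(a) we may take every $X_i$ to be minimal. On maps between these, $\approx$ is equality. The sizes $|X_i|$ are bounded and all maps of the diagram are surjective. So the sets $\{i:|X_i|\ge m\}$ form a finite chain of sieves satisfying (ii). Condition (iii) holds because each $X_k$ is finite.

If $|X_s|$ is maximal, then $X$ inverts every arrow into $s$. Were $X$ thin, Lemma 3.1 would give $\lim X\cong X_s$, which is connected. This proves (i).

*In either case,* take the least $r$ such that $\bar X$ is not thin on $S_r$, and put $T=S_{r-1}$. Choose a parallel pair in $S_r$ that $\bar X$ does not identify. Its target $k$ lies outside $T$. Let $K$ be the component of $k$ in $S_r\setminus T$. Then $S=T\cup K$ is a sieve containing the pair, and Lemma 3.2 applies to it.

As $\mathbb Z\notin Q(I)$, the group $H$ of that lemma is nontrivial and is a quotient of $\pi_1(S)$. By (iii) and Lemma 4.4, it is finite and acts freely on a connected $J$-set. Any simple quotient $G$ of $H$ lies in $Q(I)$, and it lies in $\Sigma(J)$ by Lemma 4.1(a). The bound on its order follows from (iii). ∎

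This completes the proof of Theorem A.

## 6. The closed classes

Let $R$ be the shape of a coreflexive pair. It is generated by $d_0,d_1\colon0\to1$ and $s\colon1\to0$, with $sd_0=sd_1=1_0$. It is finite and irreducible, and it is its own only nonempty sieve. Every functor from $R$ to a group is thin, so $Q(R)=\emptyset$. It is not conical, since a coreflexive pair of maps between nonempty sets can have empty equalizer.

*Proof of Theorem B.* Confluence can be checked on components, and $\Sigma(J)$ is the union of the sets $\Sigma(J')$ over the components $J'$ of $J$. Theorem A and Lemmas 2.2(a) and 4.1 therefore give the following table for finite $I$.

| Finite category $I$ | $\{I\}^r$ |
|---|---|
| empty | connected |
| conical | all |
| at least two components, all conical | sifted or empty |
| at least two components, not all conical | filtered or empty |
| connected, not conical, and either not irreducible or with $\mathbb Z\in Q(I)$ | pseudo-filtered |
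| irreducible, not conical, with $\mathbb Z\notin Q(I)$ | $\mathcal C(\mathfrak S_I)$ |

Here $\mathfrak S_I$ is the set of finite simple groups having no section in $Q(I)$.

The classes $\mathcal I^r$ are the intersections of these. We have $\bigcap_a\mathcal C(\mathfrak S_a)=\mathcal C(\bigcap_a\mathfrak S_a)$ for every nonempty family. Each $\mathcal C(\mathfrak S)$ contains all pseudo-filtered categories. A sifted confluent category is filtered, by Lemma 2.3(b). It follows that every intersection is on the list of Theorem B.

Conversely, the classical classes are known to occur. Given a section-closed $\mathfrak S$, let $\mathcal I$ consist of $R$ and the finite simple groups outside $\mathfrak S$. A finite simple group $G$ belongs to the last row of the table, with $Q(G)=\{G\}$. So $\mathcal I^r=\mathcal C(\mathfrak S)$. Adding the empty category to $\mathcal I$ gives $\mathcal C_0(\mathfrak S)$.

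It remains to exclude repetitions. The classes $\mathcal C(\mathfrak S)$ and $\mathcal C_0(\mathfrak S)$ contain $\mathrm{Lin}$, which is connected but neither filtered nor sifted. They omit the connected category $\bullet\leftarrow\bullet\rightarrow\bullet$. No classical class does both. By Lemma 4.1(b), the finite simple groups belonging to either class are exactly those in $\mathfrak S$. Finally, $\mathcal C(\mathfrak S)$ contains the empty category and $\mathcal C_0(\mathfrak S)$ does not. ∎

In particular, Paré's class of confluent categories is $\{R\}^r$, and it is the largest non-classical class on the list. We also obtain normal forms for single shapes.

**Corollary 6.1.**

(a) *Every finite limit shape commutes with the same colimits as exactly one of*
$$\emptyset,\qquad\mathbf 1,\qquad\mathbf 1\sqcup\mathbf 1,\qquad(\bullet\rightrightarrows\bullet),\qquad\mathbf 1\sqcup(\bullet\rightrightarrows\bullet),\qquad R,\qquad G_1\times\dots\times G_n,$$
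*where $n\ge1$ and the $G_a$ are finite simple groups, none a section of another.*

(b) *Every finite connected colimit shape commutes with the same small limits as one of $R^{\mathrm{op}}$, $(\bullet\rightrightarrows\bullet)$, or a finite group.*

*Proof.* (a) The first five shapes realize the first five rows of the table. In the last row, $\mathfrak S_I$ determines, and is determined by, the members of $Q(I)$ that are minimal under taking sections.

There are only finitely many of these. Indeed, if $G\in Q(I)$, then $I\not\perp G$ by Theorem A. Proposition 5.1 then gives a section of $G$ in $Q(I)$ whose order is at most the number of arrows of $I$.

Take the product of the minimal members, or take $R$ if there are none. The simple quotients of this product are its factors, so it defines the same class as $I$.

(b) Apply Theorem A. A filtered $J$ behaves like the trivial group. A sifted, non-filtered $J$ behaves like $R^{\mathrm{op}}$. If $J$ is neither sifted nor confluent, it behaves like $\bullet\rightrightarrows\bullet$.

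Otherwise $J$ is confluent and not filtered. The set $\Sigma(J)$ is nonempty by Lemma 4.5(b). It is finite, because a free action on $X$ restricts to $X^\circ$, which has bounded size. Let $G$ be the product of its members. A simple section of a finite product is a section of a factor, so $\Sigma(G)=\Sigma(J)$. Hence $J$ behaves like $G$. ∎

**Remark 6.2.** A closed class containing all filtered categories need not be defined by finite limits. Let $G$ be an infinite, finitely generated simple group. Then $\{G\}^r$ contains all filtered categories [B]. By [BJLS, Lemma 3.2], it contains every finite group but not $G$. In contrast, any class in Theorem B that contains every finite group contains every group.

## 7. Sound doctrines

*Proof of Theorem C.* Let $\mathbb D$ be weakly sound, and let $\mathcal J$ be the class of connected members of $\mathbb D^r$. By Lemma 2.2(a), the class $\mathbb D^r$ is:

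* $\mathcal J$, if $\emptyset\in\mathbb D$;
* $\mathcal J\cup\{\emptyset\}$, if $\emptyset\notin\mathbb D$ and some member of $\mathbb D$ has at least two components;
* the class of disjoint unions of members of $\mathcal J$, otherwise.

Suppose first that every member of $\mathbb D$ is a finite, possibly empty, disjoint union of conical categories. By Lemma 2.2(c), $\mathcal J$ consists of the sifted categories if some member has at least two components, and of all connected categories otherwise. This gives the first four classes.

In the remaining case, every member of $\mathcal J$ is confluent, by Lemma 2.4(a). We show that $\mathcal J$ is the class of $\kappa$-filtered categories for some regular $\kappa$.

*Step 1: every member of $\mathcal J$ is filtered.* The poset $V$ with elements $0,a,b$ and relations $0<a$, $0<b$ is connected and not confluent. So $V\notin\mathbb D^r$. By weak soundness, some diagram $I^{\mathrm{op}}\to V$ with $I\in\mathbb D$ has no supremum. It must take both values $a$ and $b$. Their preimages are disjoint nonempty sieves in $I$. By Lemma 2.4(b) every member of $\mathcal J$ is sifted, and by Lemma 2.3(b) it is filtered.

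*Step 2: the cardinal $\kappa$.* Let $\kappa$ be the least cardinal for which there exist $J_0\in\mathcal J$, a connected $J_0$-set $X$, and a family of $\kappa$ nonempty subfunctors of $X$ with empty intersection. Fix such $J_0$ and $X$, and such a family.

This cardinal exists. Indeed, any sufficiently large regular cardinal, viewed as an ordered set, lies in $\mathcal J$, and its nonempty final segments define subfunctors of $1$ with empty intersection.

By Lemma 2.3(a), $\kappa$ is infinite. It is also regular. Otherwise, split the family into fewer than $\kappa$ subfamilies, each of size less than $\kappa$. Their intersections are nonempty and form a smaller family with empty intersection.

*Step 3: every $J\in\mathcal J$ is $\kappa$-filtered.* Given fewer than $\kappa$ objects, the subfunctors of $1$ that they generate meet. So they map to a common object. Given fewer than $\kappa$ parallel arrows $f_\alpha\colon j\to k$, the subfunctors $\{w:wf_\alpha=wf_0\}$ of $J(k,-)$ are nonempty by Step 1. They meet, so one arrow coequalizes all the $f_\alpha$.

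*Step 4: for every set $M$, the poset $[M]^{<\kappa}$ of subsets of size less than $\kappa$ lies in $\mathbb D^r$.* Let $I\in\mathbb D$ and $h\colon I^{\mathrm{op}}\to[M]^{<\kappa}$. By weak soundness, it suffices to show that $\bigcup_ih(i)$ has size less than $\kappa$.

Suppose that this union contains a set $T$ of size $\kappa$. Index the family of Step 2 as $(U_t)_{t\in T}$, and put
$$Y_i=\bigcap_{t\in h(i)\cap T}U_t\ \subseteq X.$$
Each $Y_i$ is nonempty by the minimality of $\kappa$, and hence connected. The $Y_i$ form a subdiagram of the constant $I$-diagram with value $X$.

Since $I\perp J_0$, both $\lim_IY$ and $\lim_IX$ are connected. By Lemma 2.3(a), the subfunctor $\lim_IY$ meets the image of the diagonal $X\to\lim_IX$. So some element of $X$ lies in every $Y_i$, and hence in every $U_t$. This is a contradiction.

*Step 5: every $\kappa$-filtered category lies in $\mathcal J$.* Let $I\in\mathbb D$, and let $M$ be its set of arrows. For $F\in[M]^{<\kappa}$, define $W_F\in\mathbf{Set}^I$ by the following presentation. There is a generator $e_i\in W_F(i)$ for each source or target $i$ of an arrow in $F$. There is a relation $fe_i=e_{i'}$ for each $f\colon i\to i'$ in $F$.

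Each $W_F$ is $\kappa$-presentable, and $\operatorname{colim}_FW_F=1$. By Step 4, the functor $\lim_I=\operatorname{Hom}(1,-)$ preserves this colimit. So there is a map $1\to W_F$ for some $F$. Thus $1$ is a retract of $W_F$ and is $\kappa$-presentable. This says that $\lim_I$ preserves all $\kappa$-filtered colimits. ∎

## 8. Two infinite shapes

Let $\kappa$ be regular and uncountable. A colouring $c\colon[\kappa]^2\to\omega$ is *subadditive* if, for all $\alpha<\beta<\gamma$,
$$c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\},\qquad c(\alpha,\beta)\le\max\{c(\alpha,\gamma),c(\beta,\gamma)\}.$$
It is *unbounded* if it is unbounded on $[H]^2$ for every cofinal $H\subseteq\kappa$.

**Proposition 8.1.** *$\kappa^{\mathrm{op}}\perp\omega$ if and only if there is no unbounded subadditive colouring $[\kappa]^2\to\omega$.*

*Proof.* Suppose that there is no such colouring. Let $(X_\alpha)_{\alpha<\kappa}$ be an inverse system of connected $\omega$-sets. Two elements of $X_\alpha$ become equal at some stage $n<\omega$.

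Given two elements of $\lim X$, one stage works for cofinally many coordinates $\alpha$, and hence for all of them. So it suffices to show that $\lim X$ is nonempty.

By the same pigeonhole argument, there is an $n_0$ with every $X_\alpha(n_0)$ nonempty. Choose $x_\alpha\in X_\alpha(n_0)$. For $\alpha<\beta$, let $c(\alpha,\beta)$ be the least stage $n\ge n_0$ at which $x_\alpha$ and the restriction of $x_\beta$ become equal. At any stage at which $x_\gamma$ restricts to $x_\beta$, these two elements have the same restriction to $\alpha$. So $c$ is subadditive.

Hence $c$ is bounded by some $n$ on a cofinal set $H$. At stage $n$ the elements $x_\alpha$ with $\alpha\in H$ are compatible, and they define an element of $\lim X$.

Conversely, suppose that $\kappa^{\mathrm{op}}\perp\omega$, and let $c$ be subadditive. Let $X_\alpha(n)$ be the set of functions $\alpha\to\omega$ of the form
$$\xi\longmapsto\max\{c(\xi,\beta),n\}\qquad\text{with }\alpha\le\beta<\kappa.$$
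Restriction in $\alpha$ and taking maxima in $n$ make this a functor on $\kappa^{\mathrm{op}}\times\omega$. By subadditivity, the functions given by $\beta<\gamma$ coincide once $n\ge c(\beta,\gamma)$. So each $X_\alpha$ is connected, and the limit is nonempty.

Thus there are $n$ and $f\colon\kappa\to\omega$ with $f|\alpha\in X_\alpha(n)$ for all $\alpha$. Let $H$ be a cofinal set on which $f$ has a constant value $m$. For $\xi<\eta$ in $H$, considering $f|(\eta+1)$ gives some $\beta>\eta$ with $c(\xi,\beta)\le m$ and $c(\eta,\beta)\le m$. Hence $c(\xi,\eta)\le m$, and $c$ is bounded on $H$. ∎

*Proof of Theorem D.* The existence of an unbounded subadditive colouring $[\omega_2]^2\to\omega$ is the principle $\mathrm U^{\mathrm{subadditive}}(\omega_2,2,\omega,2)$ of Lambie-Hanson and Rinot. We use three known facts.

* Todorčević's square principle $\square(\omega_2)$ implies that such a colouring exists [LR].
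* If $\square(\omega_2)$ fails, then $\omega_2$ is weakly compact in $L$ (Jensen and Todorčević; see [To]). In particular, $\square(\omega_2)$ holds in $L$.
* If $\lambda$ is weakly compact, then there is no such colouring after forcing with $\operatorname{Coll}(\omega_1,{<}\lambda)$ ([LR, §3], using work of Lücke).

By Proposition 8.1 and the first two facts, $\omega_2^{\mathrm{op}}\perp\omega$ fails in $L$, and its truth implies that $\omega_2$ is weakly compact in $L$. By the third fact, it is consistent relative to a weakly compact cardinal. ∎
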